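\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper, margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\TCH}{\operatorname{TCH}}
\newcommand{\TZ}{\operatorname{Tz}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sfs}{\mathrm{sfs}}
\newcommand{\ov}{\overline}

\begin{document}
\title{A short proof of the moving lemma for relative $0$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic cycles, moving lemma, additive higher Chow group, modulus condition}
\subjclass[2020]{Primary 14C25; Secondary 19E15, 14F42}

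\begin{abstract}
We give a short proof of the sfs-moving lemma of Krishna and Park: over a smooth semi-local scheme essentially of finite type over an infinite perfect field, every additive or ordinary higher Chow class of relative $0$-cycles has a representative whose components are finite and surjective over the base and have smooth projections. The main point is that, after a projection by polynomials of large degree, an ordinary translation respects the modulus condition. One projection and one translation then suffice.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

The moving lemmas of Chow \cite{Chow} and Bloch \cite{Bloch} put a cycle in good position with respect to given subvarieties. To compare cycles with symbols or with differential forms, one needs representatives that are moreover smooth and finite over the base. For relative $0$-cycles on a semi-local scheme, these are supplied by the sfs-moving lemma of Krishna and Park \cite{KP}. It is the geometric input for their description of the big de Rham-Witt complex by algebraic cycles \cite{KP-crys}.

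The purpose of this article is to prove that lemma in a few pages, without appeal to any other moving lemma. We first state the results, and then describe the argument and its sources.

\subsection{The sfs-moving lemma}
Let $V$ be a smooth semi-local scheme essentially of finite type over a field $k$. Classes in the additive higher Chow group $\TCH^n(V,n;m)$ are represented by cycles of codimension $n$ on $V\times B_n$, where $B_n=\A^1\times\square^{n-1}$. Such a cycle is an \emph{sfs-cycle} if each of its components is finite and surjective over a component of $V$, misses the proper faces, and has smooth image in $V\times B_j$ for all $0\le j\le n$ (see \S\ref{sec:sfs}). The classes of sfs-cycles form a subgroup $\TCH^n_{\sfs}(V,n;m)$.

\begin{thm}[{\cite[Theorem 1.1]{KP}}]\label{thm:Main-1}
Suppose that $k$ is infinite and perfect. For every smooth semi-local $k$-scheme $V$ essentially of finite type and all $m,n\ge1$, the inclusion
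\[
\TCH^n_{\sfs}(V,n;m)\hookrightarrow\TCH^n(V,n;m)
\]
is an isomorphism.
\end{thm}

Leaving out the modulus condition, we obtain the corresponding result for Bloch's cubical higher Chow groups. Its statement goes back to Elbaz-Vincent and M\"uller-Stach \cite{EVMS}.

\begin{thm}[{\cite[Theorem 1.2]{KP}}]\label{thm:Main-2}
For $k$, $V$ and $n$ as above, the inclusion $\CH^n_{\sfs}(V,n)\hookrightarrow\CH^n(V,n)$ is an isomorphism.
\end{thm}

\subsection{The presentation lemma}\label{sec:PL}
We need one general position statement. It takes the place of \cite[Theorem 1.4]{KP}, and it involves no cycles.

Let $X\subset\A^N$ be a smooth integral closed subscheme of dimension $r\ge1$. Let $\ov X\subset\P^N$ be its closure and put $X_\infty=\ov X\setminus X$. For $d\ge 1$, a \emph{$d$-projection} is a morphism $\phi\colon X\to\A^r$ given by $r$ polynomials over $k$ of degree at most $d$, whose homogeneous parts of degree $d$ have no common zero on $X_\infty$. We fix the vector $g=(1,0,\ldots,0)\in k^r$.

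\begin{thm}\label{thm:Pres}
Let $k$ be infinite and let $\Omega\supset k$ be an algebraically closed field. Let $\Sigma'\subset X(\Omega)$ be a finite set, and let $Y\subset X$ and $E\subset X\times X$ be closed subsets with $\dim Y<r$ and $\dim E<2r$. For every $d\ge2$, there is a $d$-projection $\phi$ such that for all $\sigma\in\Sigma'$ and $\epsilon\in\{0,1\}$, the set
\[
S_\epsilon(\sigma)=\{x\in X(\Omega)\setminus\{\sigma\}\mid\phi(x)=\phi(\sigma)+\epsilon g\}
\]
has the following properties.
\begin{enumerate}
\item $\phi$ is \'etale at $\sigma$ and at each point of $S_\epsilon(\sigma)$.
\item No point of $S_\epsilon(\sigma)$ lies in $Y$.
\item No pair of distinct points of $S_\epsilon(\sigma)$ lies in $E$.
\end{enumerate}
\end{thm}

\subsection{Outline of proofs and remarks}\label{sec:Outline}
Spread the given cycle out to a cycle $\alpha$ over a smooth affine variety $X$. It is an sfs-cycle over some dense open $U\subset X$, which may well miss the closed points of $V$. For a $d$-projection $\phi$, put $\phi_\epsilon=\phi+\epsilon g$. We show in \S\ref{sec:Trans} that, modulo boundaries,
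\begin{equation}\label{eqn:Chow}
\alpha\ \equiv\ \phi_1^*\phi_*\alpha-(\phi_0^*\phi_*\alpha-\alpha)
\end{equation}
as soon as $d$ is large. Translations of affine space do not in general give homotopies with modulus. However, the modulus inequality for $\alpha$ fails along $X_\infty$ only to some finite order $e$. When $d\ge e$, the pole of the homotopy parameter makes up for this failure.

We choose $\phi$ by Theorem \ref{thm:Pres}, which is a dimension count (\S\ref{sec:Pres}). Over $V$, each of the two terms on the right of \eqref{eqn:Chow} is then the transfer of $\alpha_U$ along an \'etale correspondence. One lemma (\S\ref{sec:Res}) shows that both are sfs-cycles. We put these steps together in \S\ref{sec:MR}.

The only earlier proof of Theorem \ref{thm:Main-1} known to us is that of \cite{KP}. It achieves proper intersection, finiteness and smoothness in three successive rounds. It uses Kai's moving lemma \cite{Kai}, twisted translations of affine space, Bertini and general position theorems, Castelnuovo's genus bound, an induction with pencils of hyperplanes, and Galois descent. None of these occurs here, and non-closed points need no separate treatment. We also bypass a step of \cite{KP} which does not hold as stated; see Remark \ref{remk:twisted}.

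Several ideas are borrowed. The shape of \eqref{eqn:Chow} is Chow's \cite{Chow}; for higher Chow groups of affine varieties, see \cite[Part I, Chapter II, \S3.5]{Levine}. From \cite{KP} we take the principle that a residual cycle is smooth if the projection is \'etale, the original cycle is smooth over the residual points, and its fibers over them are ``vertically separated''. These requirements correspond to (1)--(3) of Theorem \ref{thm:Pres}. Controlling the modulus of a homotopy by an integer that depends on the cycle is due to Kai \cite{Kai}. His integer is the exponent of a twist in the translation, whereas ours is the degree of the polynomials defining the projection. Lemma \ref{lem:val} is a valuative variant of the containment lemma \cite[Proposition 2.4]{KP-ML}, for a non-effective modulus of the kind considered by Miyazaki \cite{Miyazaki}. Finally, using a bound at infinity to move a semi-local scheme into a dense open set by a correspondence is modeled on the injectivity theorem for reciprocity presheaves of Kahn, Saito and Yamazaki \cite{KSY}, which extends a theorem of Voevodsky.

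\subsection{Conventions}\label{sec:Conv}
From now on $k$ is an infinite perfect field, and products are taken over $k$. A scheme is \emph{essentially of finite type} if it is a quasi-projective $k$-scheme $X$, or the localization $X_\Sigma$ of one at a finite set $\Sigma$ of points, closed or not. Subscripts, as in $\alpha_U$, denote restriction. We write $f$ also for a product $f\times\mathrm{id}$.

We use two standard facts about cycles. Finite push-forward commutes with flat base change \cite[Proposition 1.7]{Fulton}. Finite push-forward and flat pull-back commute with intersecting with a Cartier divisor that meets the cycle properly \cite[Proposition 2.3]{Fulton}.

\section{The sfs-cycles}\label{sec:Cycles}
In this section we fix the definitions and make two elementary reductions.

\subsection{Additive higher Chow groups}\label{sec:ACH}
We take $\square=\A^1$ with the faces $0$ and $1$. The automorphism $y\mapsto1/(1-y)$ of $\P^1$ carries the model $(\P^1\setminus\{1\};\infty,0)$ to this one. Put $B_0=\Spec k$, and for $n\ge1$ put
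\[
B_n=\A^1\times\square^{n-1}\ \subset\ \ov B_n=\A^1\times(\P^1)^{n-1},
\]
with coordinates $(t,y)=(t,y_1,\ldots,y_{n-1})$. A \emph{face} of $B_n$ is obtained by setting some of the $y_i$ equal to $0$ or $1$. On $\ov B_n$ we have the divisors $F_0=\{t=0\}$ and $F_\infty=\sum_i\{y_i=\infty\}$.

Let $X$ be smooth and essentially of finite type, and fix $m\ge1$. An integral closed subscheme $Z\subset X\times B_n$ satisfies the \emph{modulus condition} if $t$ is not identically zero on $Z$, and
\begin{equation}\label{eqn:modulus}
(m+1)F_0\le F_\infty
\end{equation}
after pull-back to the normalization of the closure of $Z$ in $X\times\ov B_n$. A cycle is \emph{admissible} if its components satisfy the modulus condition and meet $X\times F$ properly for all faces $F$. It is \emph{degenerate} if each component is pulled back along a projection that omits some $y_i$.

Intersection with $\{y_i=\epsilon\}$ defines face maps $\partial_i^\epsilon$, which preserve admissibility. Admissible cycles of codimension $q$ on $X\times B_n$, modulo degenerate ones, form the group $\TZ^q(X,n;m)$. With $\partial=\sum_{i=1}^{n-1}(-1)^i(\partial_i^0-\partial_i^1)$, these groups form a complex, whose homology is $\TCH^q(X,n;m)$. Using $\square^n$ in place of $B_n$ and omitting the modulus condition, one gets $\CH^q(X,n)$.

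\subsection{The sfs-conditions}\label{sec:sfs}
For $0\le j\le n$, let $B_n\to B_j$ be the projection to the first $j$ coordinates. If an integral closed subscheme $Z\subset X\times B_n$ is finite over $X$, its image $Z^{(j)}\subset X\times B_j$ is closed and finite over $X$. We give it the reduced structure.

\begin{defn}\label{defn:sfs}
An admissible cycle of codimension $n$ on $X\times B_n$ is an \emph{sfs-cycle} if each of its components $Z$ satisfies the following.
\begin{enumerate}
\item[(a)] $Z$ is finite and surjective over an irreducible component of $X$.
\item[(b)] $Z\cap(X\times F)=\emptyset$ for every proper face $F\subsetneq B_n$.
\item[(c)] $Z^{(j)}$ is smooth over $k$ for $0\le j\le n$.
\end{enumerate}
\end{defn}

Let $V$ be semi-local with set of closed points $\Sigma$. In place of (b), it is required in \cite{KP} that $Z$ meet $\Sigma\times F$ properly for all faces $F$. Given (a), this is equivalent to (b), because a proper face has dimension less than $n$, and a nonempty finite $V$-scheme has a point over $\Sigma$. By (b), an sfs-cycle has zero boundary. We let $\TCH^n_{\sfs}(V,n;m)\subset\TCH^n(V,n;m)$ be the subgroup of classes of sfs-cycles. The subgroup $\CH^n_{\sfs}(V,n)\subset\CH^n(V,n)$ is defined likewise, with $\square^j$ in place of $B_j$.

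\subsection{Spreading out and shrinking}
The first lemma is routine (cf.\ \cite[Lemmas 4.13, 4.14]{KP-aff}). We include its proof.

\begin{lem}\label{lem:spread}
Let $V$ be smooth, integral, semi-local and essentially of finite type, with set of closed points $\Sigma$. Every admissible cycle on $V\times B_n$ with degenerate boundary extends to an admissible cycle $\alpha$ on $X\times B_n$ with degenerate boundary, for some smooth integral affine $X$ of finite type with $V=X_\Sigma$.
\end{lem}

\begin{proof}
Start with any smooth integral affine $X$ with $V=X_\Sigma$, and let $\alpha$ be the closure of the cycle. There are finitely many obstructions: the components of excess dimension in the intersections with faces, the prime divisors along which \eqref{eqn:modulus} fails, and the non-degenerate components of $\partial\alpha$. Their formation commutes with localization, so none of their generic points lies over $V$. Hence the closures of their images in $X$ miss $\Sigma$. Replace $X$ by an affine neighborhood of $\Sigma$ avoiding these closures.
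\end{proof}

\begin{lem}\label{lem:generic}
Let $X$ be smooth, integral and of finite type, and let $\alpha$ be an admissible cycle of codimension $n$ on $X\times B_n$. Then $\alpha_U$ is an sfs-cycle for some dense open $U\subset X$.
\end{lem}

\begin{proof}
Each component $Z$ has dimension $r=\dim X$, so $Z\to X$ is either not dominant or generically finite. After shrinking $X$, all remaining components are finite and surjective over $X$. The intersections of $Z$ with the proper faces have dimension less than $r$. So do the non-smooth loci of the $Z^{(j)}$, as $k$ is perfect. Remove the images of these sets from $X$.
\end{proof}

\section{Translations and the modulus condition}\label{sec:Trans}
In this section we prove \eqref{eqn:Chow}. Let $X\subset\A^N$ be as in \S\ref{sec:PL}.

\subsection{Two estimates}
A \emph{valued point} of a $k$-scheme is a point with values in an algebraically closed field $L\supset k$, equipped with a non-archimedean absolute value that is trivial on $k$ (and possibly on $L$). Let $\sO_L$ be the valuation ring. For an element or a tuple $a=(a_1,\ldots,a_s)$ of $L$, put
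\[
\|a\|=\max\{1,|a_1|,\ldots,|a_s|\}.
\]

\begin{lem}\label{lem:val}
An integral closed subscheme $Z\subset X\times B_n$ satisfies the modulus condition if and only if there is an integer $e\ge0$ such that
\begin{equation}\label{eqn:val}
\|x\|^e\,|t|^{m+1}\prod_i\|y_i\|\ge1\quad\text{for all valued points $(x,t,y)$ of $Z$.}
\end{equation}
\end{lem}

\begin{proof}
Let $\widetilde Z$ be the normalization of the closure of $Z$ in $\P^N\times\ov B_n$, and let $H=\P^N\setminus\A^N$. We denote the pull-backs of $H$, $F_0$ and $F_\infty$ to $\widetilde Z$ by the same letters. Since $X$ is closed in $\A^N$, the modulus condition asks for \eqref{eqn:modulus} on $\widetilde Z\setminus H$.

Suppose that \eqref{eqn:val} holds. Then $t\neq0$ on $Z$. Let $D$ be a prime divisor of $\widetilde Z\setminus H$, and extend the absolute value $2^{-\mathrm{ord}_D}$ to an algebraic closure of $k(Z)$. This makes the generic point of $Z$ a valued point with $\|x\|=1$. For this point, \eqref{eqn:val} is the inequality \eqref{eqn:modulus} along $D$.

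Conversely, suppose that the modulus condition holds. The finitely many prime divisors of $\widetilde Z$ along which \eqref{eqn:modulus} fails lie in $H$. Hence, for some $e\geq 0$,
\begin{equation}\label{eqn:pole}
(m+1)F_0\le eH+F_\infty .
\end{equation}
As $\widetilde Z$ is normal, this is an inequality of Cartier divisors. Let $(x,t,y)\in Z(L)$ be a valued point. If $|t|>1$, there is nothing to prove. Otherwise, lift the point to $\widetilde Z(L)$. Since $\widetilde Z$ is proper over the $t$-line, the lift extends to $\Spec\sO_L\to\widetilde Z$. Local equations for $F_0$, $H$ and $F_\infty$ at the image of the closed point pull back to elements of absolute value $|t|$, $\|x\|^{-1}$ and $\prod_i\|y_i\|^{-1}$, respectively. So \eqref{eqn:pole} gives $|t|^{m+1}\ge\|x\|^{-e}\prod_i\|y_i\|^{-1}$.
\end{proof}

\begin{lem}\label{lem:growth}
A $d$-projection $\phi\colon X\to\A^r$ is finite and flat, and $\|\phi(x)\|=\|x\|^d$ for every valued point $x$ of $X$.
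\end{lem}

\begin{proof}
Let $P_1,\ldots,P_r$ be the degree $d$ homogenizations, with respect to a variable $x_0$, of the polynomials defining $\phi$. Put $P_0=x_0^d$. These forms have no common zero on $\ov X$. They define a morphism $\ov X\to\P^r$ extending $\phi$, under which the inverse image of $\A^r$ is $X$. Thus $\phi$ is proper and affine, hence finite. A finite morphism between smooth varieties of the same dimension is flat \cite[Theorem 23.1]{Matsumura}.

Given $x\in X(L)$, choose $c\in L$ with $|c|=\|x\|^{-1}$. The vector $(c,cx)$ has entries in $\sO_L$, one of them a unit. It therefore reduces to a point of $\ov X$ over the residue field, at which some $P_i$ is nonzero. Hence $1=\max_i|P_i(c,cx)|=|c|^d\,\|\phi(x)\|$.
\end{proof}

\subsection{The homotopy}
Recall that $\phi_\epsilon=\phi+\epsilon g$ for $\epsilon\in\{0,1\}$.

\begin{prop}\label{prop:homotopy}
Let $\alpha$ be an admissible cycle of codimension $q$ on $X\times B_n$ with degenerate boundary. For all large $d$ and every $d$-projection $\phi$, the cycles $\phi_0^*\phi_*\alpha$ and $\phi_1^*\phi_*\alpha$ are admissible, and their difference is a boundary in $\TZ^q(X,\bullet;m)$.
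\end{prop}

\begin{proof}
By Lemma \ref{lem:val}, for all large $d$ every component of $\alpha$ satisfies \eqref{eqn:val} with $e=d$. Consider the morphism
\[
\Phi\colon X\times\square\to\A^r\times\square,\qquad(v,u)\mapsto(\phi(v)+ug,\,u).
\]
It is $\phi\times\mathrm{id}$ followed by an automorphism, so it is finite and flat. Put $h(\alpha)=\Phi^*(\phi_*\alpha\times\square)$. This is a cycle of codimension $q$ on $X\times B_{n+1}$, where $u$ is the last cube coordinate.

Let $W$ be a component of $h(\alpha)$. Then $W\subset\Phi^{-1}(\phi(Z)\times\square)$ for some component $Z$ of $\alpha$. The maps $\phi$ and $\Phi$ are finite and do not change the cube coordinates, so $W$ meets the faces properly. Let $(v,t,y,u)\in W(L)$ be a valued point. As $L$ is algebraically closed, there is $x\in X(L)$ with $(x,t,y)\in Z(L)$ and $\phi(x)=\phi(v)+ug$. Lemma \ref{lem:growth} gives
\[
\|x\|^d=\|\phi(v)+ug\|\le\|\phi(v)\|\,\|u\|=\|v\|^d\,\|u\|,
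\]
and therefore
\[
\|v\|^d\,|t|^{m+1}\,\|u\|\prod_i\|y_i\|\ \ge\ \|x\|^d\,|t|^{m+1}\prod_i\|y_i\|\ \ge\ 1.
\]
By Lemma \ref{lem:val}, $W$ satisfies the modulus condition. Thus $h(\alpha)$ is admissible.

By the compatibilities of \S\ref{sec:Conv}, we have $\partial_i^\epsilon h(\alpha)=h(\partial_i^\epsilon\alpha)$ for $i<n$, and $\partial_n^\epsilon h(\alpha)=\phi_\epsilon^*\phi_*\alpha$. These cycles are admissible, being faces of $h(\alpha)$, and
\[
\partial h(\alpha)=h(\partial\alpha)+(-1)^n(\phi_0^*\phi_*\alpha-\phi_1^*\phi_*\alpha).
\]
Since $h$ does not involve the coordinates $y_i$, the cycle $h(\partial\alpha)$ is degenerate.
\end{proof}

\begin{remk}\label{remk:twisted}
The twisted translations $x\mapsto x+t^{s(m+1)}a$ used in \cite[\S3]{KP} are the identity along $t=0$, so they cannot always make a cycle finite. For example, take $X=\A^1$, $\Sigma=\{0\}$ and
\[
Z=\{x=t,\ t^{m+1}y=1\}\subset X\times B_2.
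\]
This cycle is admissible, dominates $X$, and misses $\Sigma\times B_2$. For all $a\in k$ and $s\ge1$, its twisted translate $\{x+t^{s(m+1)}a=t,\ t^{m+1}y=1\}$ has the point $(x,t,y)=(0,0,\infty)$ in its closure, and so is not finite over $X_\Sigma$. Thus \cite[Lemma 3.10]{KP}, in the numbering of the arXiv version, does not hold as stated. An ordinary translation moves the fiber $t=0$ as well.
\end{remk}

\section{The fibers of a general projection}\label{sec:Pres}
In this section we prove the presentation lemma.

\begin{proof}[Proof of Theorem \ref{thm:Pres}]
Let $G$ be the affine space over $k$ of $r$-tuples of polynomials of degree at most $d$ in $N$ variables. Since $k$ is infinite, $G(k)$ is Zariski dense in $G_\Omega$. It is therefore enough to show, for fixed $\sigma$ and $\epsilon$, that the unsuitable tuples lie in a proper closed subset of $G_\Omega$. We extend scalars to $\Omega$ and drop it from the notation.

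Write $d_x\phi\in\operatorname{Hom}(T_xX,\Omega^r)$ for the differential of $\phi$ at $x$. For distinct points $\sigma,x,x'\in X(\Omega)$, the three linear maps
\begin{equation}\label{eqn:interp}
\begin{gathered}
\phi\mapsto d_\sigma\phi,\qquad
\phi\mapsto\bigl(\phi(x)-\phi(\sigma),\,d_x\phi\bigr),\\
\phi\mapsto\bigl(\phi(x)-\phi(\sigma),\,\phi(x')-\phi(\sigma)\bigr)
\end{gathered}
\end{equation}
on $G$ are surjective. This can be checked on each of the $r$ coordinates separately. Linear polynomials give any differential at a given point. If $\ell$ is a polynomial of degree one with $\ell(x)=0\ne\ell(\sigma)$, then adding a multiple of $\ell^2$ changes the value at $\sigma$ at will, without changing the value or the differential at $x$. Finally, given three distinct points, some product of two polynomials of degree one vanishes at any chosen two and not at the third.

Let $(\ast_x)$ stand for the equation $\phi(x)-\phi(\sigma)=\epsilon g$. If $\phi$ is not a $d$-projection, or violates one of (1)--(3), then it satisfies one of the following conditions for some value of the parameter.

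\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l|c}
parameter & dimension & condition on $\phi$ & codimension\\ \hline
$x\in X_\infty$ & $\le r-1$ & the degree $d$ parts vanish at $x$ & $r$\\
$\sigma$ & $0$ & $\det d_\sigma\phi=0$ & $1$\\
$x\in X\setminus\{\sigma\}$ & $r$ & $(\ast_x)$ and $\det d_x\phi=0$ & $r+1$\\
$x\in Y\setminus\{\sigma\}$ & $\le r-1$ & $(\ast_x)$ & $r$\\
$(x,x')\in E$; $\sigma,x,x'$ distinct & $\le2r-1$ & $(\ast_x)$ and $(\ast_{x'})$ & $2r$
\end{tabular}
\end{center}
\medskip

The second column gives the dimension of the parameter space $P$. The last gives the codimension of the condition in $G$ for a fixed parameter. This is clear in the first row, and follows from the surjectivity of \eqref{eqn:interp} in the others. In every row the codimension exceeds $\dim P$. So the closed subset of $P\times G$ defined by the condition has dimension less than $\dim G$, and its image in $G$ is not dense.
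\end{proof}

\section{Smoothness of transferred cycles}\label{sec:Res}
In this section we show that suitable \'etale correspondences preserve the sfs-conditions.

\subsection{The Set-up}\label{sec:Set-up}
Let $X\subset\A^N$ be as in \S\ref{sec:PL}, and let $V=X_\Sigma$ be semi-local with set of closed points $\Sigma$. Choose an algebraically closed field $\Omega\supset k$ large enough that there is an $\Omega$-point of $V$ above each point of $\Sigma$. Let $\Sigma'\subset V(\Omega)$ consist of one such point above each point of $\Sigma$.

Let $U\subset X$ be a dense open subset and let $\gamma$ be an sfs-cycle on $U\times B_n$. Consider the pairs $(Z,j)$, where $Z$ is a component of $\gamma$ and $0\le j\le n$, for which $Z^{(j)}\to B_j$ is not constant. Since $Z^{(j)}$ is integral of dimension $r$, the fibers of this map have dimension less than $r$. Hence $Z^{(j)}\times_{B_j}Z^{(j)}$ has dimension less than $2r$. Let $E\subset X\times X$ be the closure of the union of the images of these fiber products. Then $\dim E<2r$. By construction, for each such pair and all $x,x'\in U(\Omega)$, the fibers of $Z^{(j)}\to U$ satisfy
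\begin{equation}\label{eqn:sep}
Z^{(j)}_x\cap Z^{(j)}_{x'}=\emptyset\ \text{ in }(B_j)_\Omega\qquad\text{whenever }(x,x')\notin E(\Omega).
\end{equation}

\subsection{Transfer along an \'etale correspondence}

\begin{lem}\label{lem:transfer}
Let $p_1\colon T\to V$ be finite \'etale, and let $p_2\colon T\to U$ be a localization of an \'etale $k$-morphism. Suppose that $(p_2(\tau),p_2(\tau'))\notin E(\Omega)$ whenever $\tau,\tau'\in T(\Omega)$ are distinct points over the same $\sigma\in\Sigma'$. Then every component $W$ of $p_{1*}p_2^*\gamma$ satisfies \textup{(a)--(c)} of Definition \ref{defn:sfs} over $V$.
\end{lem}

\begin{proof}
There is a component $Z$ of $\gamma$ such that $W$ lies in the image of $T\times_UZ\to V\times B_n$. Hence $W$ is finite over $V$ and misses the proper faces. Being finite over $V$ and of codimension $n$ in $V\times B_n$, it surjects onto $V$. This proves (a) and (b).

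For (c), it suffices to find a closed subscheme $M\subset V\times B_j$ that contains $W^{(j)}$, is finite over $V$, and is smooth over $k$. Indeed, $W^{(j)}$ dominates $V$, so it is then an irreducible component of $M$, and hence smooth.

If $Z^{(j)}\to B_j$ is constant, its image is a closed point $b$. We take $M=V\times b$, which is smooth because $k$ is perfect.

Otherwise we take $M=T\times_UZ^{(j)}$. It is finite over $V$. It is smooth over $k$, being a localization of a scheme \'etale over $Z^{(j)}$. The image of the natural map $\iota\colon M\to V\times B_j$ contains $W^{(j)}$, and it remains to show that $\iota$ is a closed immersion. Since $p_1$ is finite \'etale, the fiber of $\iota$ over $\sigma\in\Sigma'$ is
\[
\coprod_{\tau\in T(\Omega),\ p_1(\tau)=\sigma}Z^{(j)}_{p_2(\tau)}\longrightarrow(B_j)_\Omega .
\]
This is a closed immersion by \eqref{eqn:sep}. Thus the cokernel of $\sO(V\times B_j)\to\sO(M)$ is a finite $\sO(V)$-module whose fiber at every closed point of $V$ is zero. It vanishes by Nakayama's lemma.
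\end{proof}

\section{The main results}\label{sec:MR}
We now combine the previous sections.

\begin{proof}[Proof of Theorem \ref{thm:Main-1}]
We must represent a given class by an sfs-cycle. Treating the connected components separately, we may assume that $V$ is integral. By Lemma \ref{lem:spread}, we have $V=X_\Sigma$ for a smooth integral closed subscheme $X\subset\A^N$, and the class is represented by $\alpha_V$, where $\alpha$ is an admissible cycle on $X\times B_n$ with degenerate boundary. By Lemma \ref{lem:generic}, $\alpha_U$ is an sfs-cycle for a dense open $U\subset X$. If $r=\dim X$ is zero, then $U=X=V$ and we are done. So let $r\ge1$.

Put $Y=X\setminus U$, and let $\Sigma'$ and $E$ be as in \S\ref{sec:Set-up} for $\gamma=\alpha_U$. Take $d\ge2$ large enough for Proposition \ref{prop:homotopy}, and let $\phi$ be a $d$-projection given by Theorem \ref{thm:Pres}. For $\epsilon\in\{0,1\}$, form the fiber product
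\[
\Gamma_\epsilon=\{(v,x)\in V\times X\mid\phi_\epsilon(v)=\phi(x)\},
\]
with its projections $p_1\colon\Gamma_\epsilon\to V$ and $p_2\colon\Gamma_\epsilon\to X$. Flat base change gives
\begin{equation}\label{eqn:bc}
(\phi_\epsilon^*\phi_*\alpha)_V=p_{1*}p_2^*\alpha .
\end{equation}

The map $p_1$ is a base change of $\phi$. It is therefore finite, and all closed points of $\Gamma_\epsilon$ lie over $\Sigma$. By Theorem \ref{thm:Pres}(1), $p_1$ is \'etale at these points, hence everywhere. By the same property, $\phi_\epsilon$ is \'etale near $\Sigma$. So $p_2$, which is a base change of $\phi_\epsilon|_V$, is a localization of an \'etale morphism.

The diagonal $\Delta\subset\Gamma_0$ is a section of the finite \'etale map $p_1$, so it is open and closed. Put $T_0=\Gamma_0\setminus\Delta$ and $T_1=\Gamma_1$. Since $g\ne0$, the $\Omega$-points of $T_\epsilon$ over $\sigma\in\Sigma'$ are in both cases the pairs $(\sigma,x)$ with $x\in S_\epsilon(\sigma)$. By Theorem \ref{thm:Pres}(2), the open set $p_2^{-1}(U)$ contains all closed points of $T_\epsilon$, so $p_2(T_\epsilon)\subset U$. By Theorem \ref{thm:Pres}(3), Lemma \ref{lem:transfer} applies to $T_\epsilon$. Hence the components of
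\[
\beta_\epsilon=(p_1|_{T_\epsilon})_*(p_2|_{T_\epsilon})^*\alpha_U
\]
satisfy (a)--(c) of Definition \ref{defn:sfs}.

The contribution of $\Delta$ to \eqref{eqn:bc} is $\alpha_V$. Therefore
\[
(\phi_0^*\phi_*\alpha)_V=\alpha_V+\beta_0,\qquad(\phi_1^*\phi_*\alpha)_V=\beta_1 .
\]
By Proposition \ref{prop:homotopy}, the left hand sides are admissible and differ by a boundary. So $\beta_0$ and $\beta_1$ are admissible, hence sfs-cycles, and $\alpha_V$ has the same class as $\beta_1-\beta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main-2}]
Read $\square^j$ for $B_j$ throughout, and delete the modulus condition. In Proposition \ref{prop:homotopy}, the coordinate $u$ now has index $n+1$, and only the intersections with faces need to be checked, so every $d$ is allowed. The rest of the argument is unchanged, and we may take $d=2$.
\end{proof}

\end{document}
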